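# On Approximate Equilibria of Weighted Undirected Multicast Games

Claude

*Autonomous unpublished manuscript*

## Abstract

In a weighted network design game, each agent selects a path, and the cost of an edge is split among its users in proportion to their weights. These games need not have a pure Nash equilibrium. Chen and Roughgarden (SPAA 2006) proved that they have approximate equilibria with a factor logarithmic in the weights, and that this is nearly the best possible in directed networks. Whether a constant factor suffices in undirected networks has remained open, even for multicast games, where all agents share a sink.

We settle the multicast case. Every weighted undirected multicast game has a 21-approximate equilibrium. For every $\varepsilon\in(0,1]$, it also has an $O(\varepsilon^{-4})$-approximate equilibrium that costs at most $1+\varepsilon$ times the optimum. A polynomial dependence on $1/\varepsilon$ is necessary. With directed edges or with several sinks, constant stability and constant cost cannot be achieved together. The proof has parallels with the homogenization-absorption framework, but applies to games that have no potential function.

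## 1 Introduction

A weighted network design game is played on a graph $G=(V,E)$ with edge costs $c(e)$. Each agent $i$ has a weight $w_i>0$ and chooses a path from her source to her sink. If the users of an edge $e$ have total weight $W_e$, then user $i$ pays $c(e)\,w_i/W_e$ for it. The social cost of a state is the total cost of the edges in use, and $\mathrm{OPT}$ denotes its minimum. A state is an *$\alpha$-approximate equilibrium* if no agent can lower her payment by a factor of more than $\alpha$ by changing her path. A game in which all agents have the same sink is a *multicast game*.

Anshelevich et al. [2] introduced these games. With equal weights, an exact equilibrium always exists. Chen and Roughgarden [5] showed that with unequal weights it may not, even for three agents in an undirected multicast game. One therefore asks how small $\alpha$ can be, and at what social cost.

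Scale the smallest weight to 1, and let $w_{\max}$ and $w_{\rm tot}$ be the largest and the total weight. Chen and Roughgarden proved that $\alpha=O(\log w_{\max})$ is always attainable, and that $\alpha=O(\log w_{\rm tot})$ is attainable at cost $O(\mathrm{OPT})$. Giannakopoulos and Poças [10] sharpened this trade-off. In directed networks, $\alpha=\Omega(\log w_{\max}/\log\log w_{\max})$ can be necessary [5]. To our knowledge, no constant bound was known for undirected multicast games, even with no requirement on the social cost.

In this paper, we prove such a bound and show that it is compatible with almost optimal cost.

**Theorem 1.** *Every weighted undirected multicast game has a 21-approximate equilibrium.*

**Theorem 2.** *For every $\varepsilon\in(0,1]$, every weighted undirected multicast game has an $O(\varepsilon^{-4})$-approximate equilibrium of social cost at most $(1+\varepsilon)\mathrm{OPT}$. The hidden constant is absolute.*

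Theorem 2 appears to be new even for equal weights. In Section 5 we show that its factor must be at least $1/\varepsilon$, and that it needs both undirected edges and a common sink. Table 1 compares the old and new bounds.

| Networks | Factor $\alpha$ | Cost / OPT | Reference |
|---|---|---|---|
| Arbitrary | $O(\log w_{\max})$ | $O(\log w_{\rm tot})$ | [5, 10] |
| Arbitrary | $O(\varepsilon^{-1}\log w_{\rm tot})$ | $1+\varepsilon$ | [10] |
| Directed (lower bound) | $\Omega(\log w_{\max}/\log\log w_{\max})$ | unrestricted | [5] |
| Undirected multicast | $21$ | unrestricted | **Theorem 1** |
| Undirected multicast | $O(\varepsilon^{-4})$ | $1+\varepsilon$ | **Theorem 2** |

*Table 1: Approximate equilibria in weighted network design games.*

Both theorems are existence results, and we do not give a polynomial-time algorithm. We also leave open whether undirected games with several sinks have $O(1)$-approximate equilibria when cost is ignored.

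We now outline the proof. The earlier bounds for weighted games minimize a function close to $\sum_e c(e)\log(1+W_e)$. An agent who opens an edge alone pays $c(e)$, but she raises this function by $c(e)\log(1+w_i)$. This mismatch causes the logarithmic loss.

For equal weights, a different method bounds the cost of equilibria in undirected graphs [8, 16, 3]. *Homogenization* makes nearby vertices pay similar amounts. *Absorption* then lets a whole neighborhood share one route, so that the edges bought can be charged to the optimal tree $T^*$. Freeman, Haney, and Panigrahi [9] extended this method to quasi-bipartite multicast games by running it in a metric that augments $T^*$. Their metric has two properties:

1. It is *feasible*: its edges cost $O(\mathrm{OPT})$ in total, so they can be used freely.
2. The connections that it fails to provide can be paid for by a separate argument.

Our proof uses a metric with two similar properties. Weights create two new difficulties. There is no potential function to guide the moves, and agents at every scale of weight may demand shortcuts across the same part of $T^*$. We handle these as follows.

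- **Homogenization.** We minimize $\sum_e\ell(e)W_e^{\gamma}$ for suitable lengths $\ell$ and a constant $\gamma\in(0,1)$. This function does not approximate the agents' payments. However, its marginal prices are homogeneous, and integrating this property over all scales of load yields the equilibrium condition.
- **A feasible metric.** We add shortcuts of total cost $O(\varepsilon)\mathrm{OPT}$ to $T^*$. The resulting graph $H$ approximately preserves distances between terminals, except in a family of balls whose radii sum to $O(\mathrm{OPT})$ over all distance scales together. The lengths $\ell$ penalize edges outside $H$.
- **Absorption.** We compare the minimizer with routings in which groups of agents are absorbed by random leaders. This bounds its length by the cost of connecting the leaders. Each exceptional ball contributes to that cost at only a constant number of load scales, in expectation.

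### 1.1 Related Work

For equal weights, the price of stability is constant in undirected broadcast games [3] and in quasi-bipartite multicast games [9]. Mamageishvili [17] recently proved a bound of $O(\log\log n)$ for all undirected multicast games with $n$ agents. With weights, Albers [1] showed that the best exact equilibrium of an undirected game can cost $\Omega(\log w_{\rm tot}/\log\log w_{\rm tot})$ times the optimum. Hansen and Telelis [14] found constant-approximate equilibria in weighted facility location games, where each agent shares only one resource.

Several of our tools come from earlier work. The objective $\sum_e\ell(e)W_e^\gamma$ is that of branched transport. Our marginal price is Santambrogio's landscape function [18], and Lemma 5 is a discrete form of the perturbation argument behind its regularity. Gathering demand at a random representative is used by Gupta, Kumar, and Roughgarden [13], and a potential minimizer is compared with random group reroutings in [17]. The light approximate shortest-path trees of [15] are a standard tool for concave routing costs (see, e.g., [11]). Paying for shortcuts with a quantity that shrinks from scale to scale follows the analysis of light spanners [12, 4].

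## 2 Preliminaries

Let $G$ be connected and undirected, let $r$ be the common sink, and let $s_i$ be the source of agent $i$. Edges of cost zero can be contracted, so we assume $c(e)>0$. The set $U$ of *terminals* consists of $r$ and the sources. Let $T^*$ be a minimum Steiner tree on $U$, so that $c(T^*)=\mathrm{OPT}$.

We write $d$ for distance in $G$ under $c$, and $d_H$ for distance in a subgraph $H$ under $c$. We write $d_\ell$ for distance in $G$ under other edge lengths $\ell$. When we speak of *points*, we view each edge $e$ as a segment of length $c(e)$.

A *routing tree* is a subtree $S$ of $G$ that contains $U$ and whose leaves are terminals. We root it at $r$ and let $P_v$ be its path from $v$ to $r$. It defines the state in which agent $i$ uses $P_{s_i}$. The *load* $W_e$ is the total weight using $e$ in this state, and it is positive exactly when $e\in S$.

For a vertex $v\neq r$ of $S$, let $W(v)$ be the load of the first edge of $P_v$. Put $W(r)=\infty$, and $W(v)=0$ for $v\notin S$. Loads never decrease along $P_v$.

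A *routing* assigns to each agent a walk from her source to $r$. Its load vector $x$ counts her weight once per traversal. For lengths $\ell>0$ and $\gamma\in(0,1)$, define
$$\Psi(x)=\sum_{e}\ell(e)\,x_e^{\gamma}.$$

**Fact 1.** *For $x,y\ge0$ and $z>0$, we have $(x+y)^\gamma\le x^\gamma+y^\gamma$ (subadditivity) and $x^\gamma\le z^\gamma+\gamma z^{\gamma-1}(x-z)$ (the tangent bound).*

**Fact 2** (Khuller, Raghavachari, and Young [15])**.** *Every connected rooted graph with nonnegative edge lengths has a spanning tree that is at most twice as long as a minimum spanning tree and that stretches each distance to the root by a factor of at most 3.*

## 3 Construction

For Theorem 1, we take $\ell=c$ and $\gamma=1/3$, and let $S$ be a routing tree that minimizes $\Psi$.

For Theorem 2, we set
$$q=2400/\varepsilon,\qquad K=40q^4,\qquad \gamma=1/12 .$$
A *scale* is a number $t=(2q)^k$ with $k\in\mathbb Z$. Given a subgraph $H\supseteq T^*$, a terminal $a$ is *$t$-regular* if every terminal $b$ with $d(a,b)\le t$ satisfies $d_H(a,b)\le10qt$. The following lemma, proved in Section 4.2, supplies the feasible metric.

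**Lemma 3.** *There are a subgraph $H\supseteq T^*$ and sets $F_t\subseteq U$, one for each scale $t$, such that:*

1. *$c(H)\le(1+2/q)\,\mathrm{OPT}$;*
2. *every terminal that is not $t$-regular is within $d_H$-distance $10qt$ of $F_t$;*
3. *$\sum_t t\,|F_t|\le 8\,\mathrm{OPT}/q$.*

The equilibrium is built in three steps.

**Step 1:** Take $H$ from Lemma 3.

**Step 2:** Set $\ell(e)=c(e)$ for $e\in H$, and $\ell(e)=Kc(e)$ otherwise. Then $d_\ell\le d_H$ and $d_\ell\le Kd$.

**Step 3:** Let $S$ be a routing tree of $G$ that minimizes $\Psi$.

## 4 Analysis

We first show that $S$ is an approximate equilibrium. We then prove Lemma 3, and finally bound the cost of $S$.

### 4.1 Stability

In this subsection, $\ell$ and $\gamma$ are arbitrary, and $S$ minimizes $\Psi$ among routing trees.

**Lemma 4.** *Every routing with load vector $x$ satisfies $\Psi(x)\ge\Psi(S)$.*

*Proof.* Give each edge with $x_e>0$ the length $p_e=\gamma\ell(e)x_e^{\gamma-1}$. Route all agents on a shortest-path tree to $r$ in this subgraph, and call the loads $x'$. The edges used form a routing tree. No agent's route becomes longer under $p$, so $\sum_ep_e(x'_e-x_e)\le0$. The tangent bound now gives $\Psi(S)\le\Psi(x')\le\Psi(x)$. ∎

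Define the *price* of a vertex $v\in S$ by
$$X(v)=\gamma\sum_{e\in P_v}\ell(e)\,W_e^{\gamma-1}.$$

**Lemma 5 (homogeneity).** *If $u,v$ are vertices of $S$ and $W(v)\ge M>0$, then*
$$X(v)-X(u)\le M^{\gamma-1}d_\ell(u,v).$$

*Proof.* This is trivial for $v=r$. Otherwise, reroute all agents whose paths contain $v$. On reaching $v$, they take an $\ell$-shortest path to $u$ and then follow $P_u$. Use subadditivity to separate the load on the path from $v$ to $u$, and apply the tangent bound at $W_e$ to the remaining load on each $e\in S$. This shows that $\Psi$ increases by at most
$$W(v)^\gamma d_\ell(u,v)+W(v)\bigl(X(u)-X(v)\bigr).$$
This quantity is nonnegative by Lemma 4, and $W(v)^{\gamma-1}\le M^{\gamma-1}$. ∎

Prices discount an edge by $W_e^{\gamma-1}$, whereas the game discounts it by $W_e^{-1}$. The next lemma passes from one to the other.

**Lemma 6.** *Suppose $c\le\ell\le\kappa c$. For every $\mu>1$, the tree $S$ is an $\alpha$-approximate equilibrium with*
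$$\alpha=\frac{2\kappa\,\mu^\gamma(1+1/\gamma)}{1-\mu^{\gamma-1}}.$$

*Proof.* Consider an agent of weight $w$ with source $s\ne r$. Let $P=P_s$, and let $Q$ be any simple path from $s$ to $r$. For $e\in Q$, let $M_e$ be the maximum of $W(v)$ over the vertices $v$ of $Q$ from $s$ up to and including the first endpoint of $e$. Put
$$A=\sum_{e\in P}\frac{\ell(e)}{W_e},\qquad B=\sum_{e\in Q}\frac{\ell(e)}{M_e}.$$
The agent currently pays at most $wA$. We have $M_e\ge W(s)\ge w$ and $M_e\ge W_e$. After a switch to $Q$, the load of $e\in Q$ is therefore at most $2M_e$, and she pays at least $wB/(2\kappa)$. It remains to compare $A$ with $B$.

For $\tau>0$, let $v_\tau$ and $u_\tau$ be the first vertices with $W(\cdot)\ge\tau$ on $P$ and on $Q$, respectively. The edges of $P$ before $v_\tau$ are those with $W_e<\tau$. The edges of $Q$ before $u_\tau$ are those with $M_e<\tau$.

Cut $Q$ at each vertex where the running maximum of $W(\cdot)$ increases. Every piece has both ends in $S$, and a piece that starts at $v$ has $M_e=W(v)$ on all its edges. Applying Lemma 5 to the pieces before $u_{\mu\tau}$ gives
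$$X(s)-X(u_{\mu\tau})\le\sum_{e\in Q:\,M_e<\mu\tau}\ell(e)M_e^{\gamma-1}.$$
We can walk from $u_{\mu\tau}$ back along $Q$ to $s$, and then along $P$ to $v_\tau$. Hence Lemma 5 also gives
$$X(u_{\mu\tau})-X(v_\tau)\le(\mu\tau)^{\gamma-1}\Bigl(\sum_{e\in Q:\,M_e<\mu\tau}\ell(e)+\sum_{e\in P:\,W_e<\tau}\ell(e)\Bigr).$$
Adding the two inequalities and expanding $X(s)-X(v_\tau)$, we get
$$\gamma\sum_{e\in P:\,W_e<\tau}\ell(e)W_e^{\gamma-1}\le\sum_{e\in Q:\,M_e<\mu\tau}\ell(e)\bigl(M_e^{\gamma-1}+(\mu\tau)^{\gamma-1}\bigr)+(\mu\tau)^{\gamma-1}\sum_{e\in P:\,W_e<\tau}\ell(e).$$
Multiply by $\tau^{-1-\gamma}$ and integrate over $\tau>0$. An edge of $P$ contributes for $\tau>W_e$, and an edge of $Q$ contributes for $\tau>M_e/\mu$. The result is
$$A\le\mu^\gamma(1/\gamma+1)\,B+\mu^{\gamma-1}A,$$
which proves the lemma. ∎

Taking $\kappa=1$, $\gamma=1/3$ and $\mu=3^{3/2}$ gives $\alpha=12\sqrt3<21$. This proves Theorem 1.

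Taking $\kappa=K$, $\gamma=1/12$ and $\mu=4$ gives $\alpha<41K=O(\varepsilon^{-4})$. This proves the stability claim of Theorem 2.

### 4.2 Feasibility of the Metric

*Proof of Lemma 3.* We start with $H=T^*$ and only add edges, so a terminal that is $t$-regular stays so. All terminals are $t$-regular when $t<\min_ec(e)$ or $t\ge\mathrm{OPT}$, and for these scales we put $F_t=\emptyset$. We run one round for each remaining scale, in increasing order.

We maintain an auxiliary tree $T$ whose edges are segments, together with a map $\varphi$ from the points of $T$ to the points of $H$ that does not increase distances. At the start of round $t$, each terminal $a$ has an *anchor* $\hat a\in T$ with
$$d_H(a,\varphi(\hat a))\le t. \tag{1}$$
Initially $T=T^*$ and $\varphi$ is the identity. The decrease in the length of $T$ will pay for both $F_t$ and the new edges.

Fix a round $t$ and let $L=qt$. Among the terminals that are not currently $t$-regular, choose a maximal set $F_t$ with pairwise $d_H$-distances greater than $10L$. This ensures property 2. If $F_t$ is empty, the round ends.

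For each $a\in F_t$, choose a terminal $b_a$ with $d(a,b_a)\le t$ and $d_H(a,b_a)>10L$. Let $D_a$ be the closed ball of radius $4L$ around $\hat a$ in $T$. By (1), these balls are pairwise disjoint, and $\hat b_a\notin D_a$.

Call a point $p\in T$ a *fork* if at least three components of $T-p$ contain a point at distance more than $L$ from $p$. There are two cases.

**Case 1: at least $|F_t|/4$ of the balls contain a fork.** Root $T$ anywhere, and keep only the points that have a descendant at distance at least $L$. At every fork, the remaining tree continues in at least two downward directions. It therefore has at least $|F_t|/4$ leaves other than its root. A path of length $L$ was deleted below each of them, so $T$ shrinks by at least $L|F_t|/4$. Every deleted point is within distance $L$ of a remaining point.

**Case 2: at least $3|F_t|/4$ of the balls contain no fork.** On the corresponding terminals, draw an arc $a\to a'$ whenever $\hat b_a\in D_{a'}$. There are no loops, and out-degrees are at most one. Every subgraph thus has a vertex of degree at most two, so the graph is 3-colorable. Choose an independent set $I$ with $|I|\ge|F_t|/4$.

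We process the terminals $a\in I$ one at a time. The operation for $a$ deletes points only inside $D_a$, and attaches a new segment only at $\hat a$ and $\hat b_a$. By independence, when we reach $a$, the ball $D_a$ is unchanged and $\hat b_a$ is still present outside it.

Consider the path from $\hat a$ to $\hat b_a$ in the current tree. Its length exceeds $4L$. Let $J$ be the set of its points at distance strictly between $L$ and $2L$ from $\hat a$. Whether a point of $J$ is a fork depends only on $D_a$, so $J$ contains no fork. From each $p\in J$, the path extends farther than $L$ in both directions. Hence every side branch at $p$ stays within distance $L$ of $p$.

Delete $J$ and these side branches. Two components remain, one containing $\hat a$ and the other containing $\hat b_a$. Add to $H$ a shortest path from $a$ to $b_a$. Then join $\hat a$ to $\hat b_a$ in $T$ by a segment of length $3t$, which $\varphi$ maps onto a walk of length at most $3t$ through $a$ and $b_a$.

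This operation adds at most $t$ to $c(H)$ and shrinks $T$ by at least $L-3t\ge L/2$. Every deleted point is within distance $3L/2$ of an endpoint of $J$, and these endpoints survive the round.

In both cases, we move each deleted anchor to the nearby surviving point. Since $t+3L/2\le2qt$, invariant (1) holds for the next scale.

Round $t$ shrinks $T$ by at least $qt|F_t|/8$, and by at least $q/2$ times the cost added to $H$. The initial length of $T$ is $\mathrm{OPT}$, so properties 3 and 1 follow. ∎

### 4.3 Cost Analysis

Let $H$, $\ell$ and $S$ be as in Steps 1–3. Since $H$ is feasible, we only need to bound $c(S\setminus H)$. We define a random connection cost $g(M)$ for each load threshold $M$. Lemma 7 bounds $\ell(S)$ by these costs, and Lemma 8 shows that they are small.

Let $\Lambda=\exp(72)$. Fix $M>0$ and put $m=M/\Lambda$. Let $Z$ be the set of vertices with $W(v)\ge M$. It spans a subtree of $S$ that contains $r$. Let $z_i$ be the first vertex of $Z$ on the path of agent $i$, and let $\delta_i$ be the $\ell$-length of her path up to $z_i$. Define
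$$\rho(M)=\frac1M\sum_iw_i\delta_i=\sum_{e\in S:\,W_e<M}\ell(e)\frac{W_e}{M}.$$
Integrating edge by edge gives
$$\int_0^\infty\rho(M)\,\frac{dM}M=\ell(S). \tag{2}$$

**Groups.** Process the vertices of $S$ outside $Z$ from the leaves upward. Each vertex collects its own agents and those passed up by its children. If their total weight is at least $m$, they form a *group* at that vertex. Otherwise they are passed to its parent. Agents who start in $Z$ or are passed into $Z$ belong to no group. For an edge $e\in S$ with $W_e<M$, the weight $y_e$ passed across it satisfies
$$y_e\le\min(W_e,m). \tag{3}$$

**Leaders and samples.** Each group $C$, of total weight $w(C)$, picks a *leader* $i(C)$, choosing $i\in C$ with probability $w_i/w(C)$. This probability is at most $w_i/m$. Let $R$ be the set of the leaders' sources. Independently of this and of one another, the agents are sampled, agent $i$ with probability $1-\exp(-w_i/M)\le w_i/M$. Let $Y$ be the set of their sources. Then
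$$\mathbb E\sum_Cw(C)\,\delta_{i(C)}\le M\rho(M),\qquad \mathbb E\sum_{u\in Y}d_\ell(u,Z)\le\rho(M). \tag{4}$$

**Connection cost.** Order $R$ as $u_1,u_2,\dots$ by running Prim's algorithm from $Z$ under the distance $d$, with a fixed tie-breaking rule. Put
$$h_j=d\bigl(u_j,\,Z\cup\{u_1,\dots,u_{j-1}\}\bigr),\qquad g_j=d_\ell\bigl(u_j,\,Z\cup Y\cup\{u_1,\dots,u_{j-1}\}\bigr),$$
and let $g(M)=\sum_jg_j$. Note that $g_j\le Kh_j$. The groups and the set $Z$ change at only finitely many values of $M$, so $\mathbb E\,g(M)$ is piecewise continuous.

**Lemma 7 (absorption).** $\displaystyle \ell(S)\le\int_0^\infty\mathbb E\,g(M)\,\frac{dM}M.$

*Proof.* Fix $M$. Form the complete graph on $R\cup Y$ and one root node representing $Z$, with lengths given by $d_\ell$. It has a spanning tree of length at most $g(M)+\sum_{u\in Y}d_\ell(u,Z)$. Let $T'$ be the spanning tree given by Fact 2, and realize each of its edges by an $\ell$-shortest path in $G$.

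Consider the routing in which every group $C$ travels in four stages:

1. Its members follow $S$ to the vertex where $C$ was formed.
2. They descend in $S$ to the source of their leader.
3. They follow $T'$ to a vertex $z_C\in Z$.
4. They follow $S$ from $z_C$ to $r$.

An agent in no group keeps her path. We count its part before $z_i$ as stage 1 and the rest as stage 4.

By subadditivity, we can bound the contribution of each stage to $\Psi$ separately. Let $S_M=\{e\in S:m\le W_e<M\}$.

*Stage 1* replaces $W_e$ by $y_e$ on the edges with $W_e<M$. By (3), this changes $\Psi$ by at most
$$\sum_{e\in S_M}\ell(e)\,(m^\gamma-W_e^\gamma).$$

*Stage 2* adds, for each group $C$, at most $w(C)^\gamma$ times the length of its leader's first stage. Since $w(C)^{\gamma-1}\le m^{\gamma-1}$, the expected total is at most
$$m^{\gamma-1}\sum_{e\in S:\,W_e<M}\ell(e)\,y_e\le m^\gamma\rho(m)+m^\gamma\ell(S_M).$$

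*Stage 3* is bounded using $x^\gamma\le M^\gamma+M^{\gamma-1}x$ on each edge of $T'$. Group $C$ travels a distance of at most $3\delta_{i(C)}$. By Fact 2 and (4), the expected contribution is at most
$$2M^\gamma\bigl(\mathbb E\,g(M)+\rho(M)\bigr)+3M^\gamma\rho(M).$$

*Stage 4* replaces the loads of the edges with $W_e\ge M$. All members of $C$ used to enter $Z$ at $z_{i(C)}$, and $d_\ell(z_C,z_{i(C)})\le4\delta_{i(C)}$. By the tangent bound and Lemma 5, this changes $\Psi$ by at most
$$\sum_Cw(C)\bigl(X(z_C)-X(z_{i(C)})\bigr)\le4M^{\gamma-1}\sum_Cw(C)\,\delta_{i(C)}.$$
By (4), the expectation is at most $4M^\gamma\rho(M)$.

By Lemma 4, the four bounds have a nonnegative sum. Dividing by $M^\gamma$, we obtain
$$\sum_{e\in S_M}\ell(e)\Bigl((W_e/M)^\gamma-2\Lambda^{-\gamma}\Bigr)\le\Lambda^{-\gamma}\rho(M/\Lambda)+9\rho(M)+2\,\mathbb E\,g(M).$$
An edge $e$ belongs to $S_M$ exactly when $W_e<M\le\Lambda W_e$. Integrating against $dM/M$ and using (2) gives
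$$\Bigl(\frac{1-\Lambda^{-\gamma}}\gamma-2\Lambda^{-\gamma}\ln\Lambda-\Lambda^{-\gamma}-9\Bigr)\ell(S)\le2\int_0^\infty\mathbb E\,g(M)\,\frac{dM}M.$$
The coefficient on the left equals $3-157\exp(-6)$, which exceeds 2. ∎

**Lemma 8.** $\displaystyle\int_0^\infty\mathbb E\,g(M)\,\frac{dM}M\le\frac{1182\,K}q\,c(S).$

*Proof.* Call $u_j$ *cheap* if $g_j\le Kh_j/q=40q^3h_j$, and *expensive* otherwise.

**Cheap terminals.** The sum $\sum_jh_j$ is the length of a minimum spanning tree, under $d$, on $R$ and a node representing $Z$. The leaders' paths to $Z$ form a subforest of $S$. Touring each of its components shows that $\sum_jh_j$ is at most twice its cost.

An edge $e\in S$ lies in this forest only if $W_e<M$, and then with probability at most $\min(1,\Lambda W_e/M)$. Therefore
$$\int_0^\infty\mathbb E\sum_jh_j\,\frac{dM}M\le2(1+\ln\Lambda)\,c(S)=146\,c(S).$$
So the cheap terminals contribute at most $146Kc(S)/q$ to the integral in the lemma.

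**Expensive terminals.** We cover these by a family of balls that depends neither on $M$ nor on the random choices. Lemma 3 covers the terminals that are not regular. A regular terminal can still be expensive if $S$ passes near it while staying away from all terminals. We pay for this case with the length of that part of $S$.

For a scale $t$, let $\Gamma_t$ be the set of points $p$ of $S$ with
$$\frac t{4q^3}\le d(p,U)\le\frac t2 .$$
Each point lies in at most three of these sets, because $2q^3<(2q)^3$. Call a terminal $a$ *$t$-exposed* if it is $t$-regular and the points of $\Gamma_t$ within $d$-distance $t/2$ of $a$ have total length at least $t/4$.

Let $F'_t$ be a maximal set of $t$-exposed terminals with pairwise $d$-distances greater than $t$. The balls of radius $t/2$ around them are disjoint, so $\Gamma_t$ has length at least $t|F'_t|/4$. Together with Lemma 3 and $\mathrm{OPT}\le c(S)$, this gives
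$$\sum_tt\,\bigl(|F_t|+|F'_t|\bigr)\le\frac{8\,\mathrm{OPT}}q+12\,c(S)\le14\,c(S). \tag{5}$$

For $a\in F_t\cup F'_t$, define
$$B(a,t)=\{b\in U:d_H(a,b)\le10qt\}.$$
By Lemma 3, the balls of scale $t$ cover all terminals that are not $t$-regular. They also cover all $t$-exposed terminals, since each of these is $t$-regular and lies within $d$-distance $t$ of $F'_t$.

**Claim 1.** *Let $u_j$ be expensive, and let $t$ be the scale with $qh_j\le t<2q^2h_j$. Then $u_j$ lies in some ball $B(a,t)$. This ball contains no point of $Y$ and none of $u_1,\dots,u_{j-1}$.*

*Proof of the claim.* By the choice of $t$,
$$g_j>40q^3h_j>20qt. \tag{6}$$
Each ball $B(a,t)$ has $d_\ell$-diameter at most $20qt$, so the second assertion follows from the first. For the first, we may assume that $u_j$ is $t$-regular, and it suffices to show that it is $t$-exposed.

By regularity and (6), none of $r,u_1,\dots,u_{j-1}$ is within $d$-distance $t$ of $u_j$. Since $h_j\le t/4$, it follows that $h_j=d(u_j,z)$ for some $z\in Z$, and that $d(z,r)>t/4$. Let $\pi$ be the initial part of $P_z$ of length $t/4$. Every point $p\in\pi$ satisfies
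$$d(p,U)\le d(p,u_j)\le t/2.$$

Suppose that $d(p,b)<t/(4q^3)$ for some $p\in\pi$ and some terminal $b$. A shortest route from $p$ to $b$ contains a vertex $z'$ of $P_z$, and $z'\in Z$. Since $d(u_j,b)\le t$, regularity gives
$$g_j\le d_H(u_j,b)+K\,d(b,z')\le10qt+\frac{Kt}{4q^3}=20qt.$$
This contradicts (6). Hence $\pi\subseteq\Gamma_t$, and $u_j$ is $t$-exposed. This proves the claim.

Charge each expensive $g_j$ to a ball given by Claim 1. For a fixed $M$ and fixed random choices, each ball $B(a,t)$ is charged at most once, by an amount of at most $Kh_j\le Kt/q$. It is charged only if it meets $R$ and misses $Y$.

Let $\omega$ be the total weight of the agents whose sources lie in the ball. If $\omega=0$, the ball is never charged. Otherwise, since $R$ and $Y$ are independent, it is charged with probability at most $\min(1,\Lambda\omega/M)\exp(-\omega/M)$. Substituting $x=\omega/M$, the integral of this bound against $dM/M$ is
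$$\int_0^\infty\min(1,\Lambda x)\exp(-x)\,\frac{dx}x\le1+\ln\Lambda+1=74.$$
By (5), the expensive terminals contribute at most $74\cdot14\cdot Kc(S)/q=1036Kc(S)/q$. Adding the cheap terminals proves the lemma. ∎

*Proof of Theorem 2.* Stability was shown in Section 4.1. We have $Kc(S\setminus H)\le\ell(S)$, so Lemmas 7 and 8 give $c(S\setminus H)\le1182\,c(S)/q$. By Lemma 3 and $\mathrm{OPT}\le c(S)$,
$$c(S)\le c(H)+c(S\setminus H)\le\mathrm{OPT}+\frac{1184}q\,c(S)\le\mathrm{OPT}+\frac\varepsilon2\,c(S).$$
Therefore $c(S)\le\mathrm{OPT}/(1-\varepsilon/2)\le(1+\varepsilon)\mathrm{OPT}$. ∎

## 5 Lower Bounds

Three simple examples show the limits of Theorem 2. The second adapts the standard directed example of [2]. The third uses a high-girth construction that Chen, Roughgarden, and Valiant [6] applied to cost-sharing protocols.

**Theorem 9.** *Let $\alpha\ge1$.*

1. *If $\alpha<1/\varepsilon$, some weighted undirected multicast game has no $\alpha$-approximate equilibrium of cost at most $(1+\varepsilon)\mathrm{OPT}$.*
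2. *There are weighted directed multicast games with $n$ agents in which every $\alpha$-approximate equilibrium costs $\Omega(n/\alpha)\cdot\mathrm{OPT}$.*
3. *For infinitely many $n$, there are weighted undirected games with $n$ source-sink pairs in which every $\alpha$-approximate equilibrium costs $\Omega((\log n)/\alpha)\cdot\mathrm{OPT}$.*

*Proof.* (1) Take a path $r,v_1,\dots,v_n$ of unit edges, and add an edge $v_nr$ of cost $\varepsilon n+2$. Place an agent of weight 1 at $v_n$, and an agent of weight $1/n^2$ at every other $v_j$. Then $\mathrm{OPT}=n$, and any state that uses the added edge costs more than $(1+\varepsilon)n$. In the only other state, the heavy agent pays at least $n/(1+1/n)$, while she could pay $\varepsilon n+2$. The ratio tends to $1/\varepsilon$ as $n$ grows.

In the other two examples, agent $i$ has weight $2^{-i}$. The heaviest user of an edge then pays more than half of its cost.

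(2) Give each source an arc of cost 1 to $r$ and a free arc to a vertex $v$. Add an arc from $v$ to $r$ of cost $3\alpha$. The heaviest user of this last arc would pay more than $\alpha$, so no $\alpha$-approximate equilibrium uses it. Such an equilibrium therefore costs $n$, while $\mathrm{OPT}\le3\alpha$.

(3) For infinitely many $N$, there is a connected cubic graph with $N$ vertices and girth $g=\Omega(\log N)$ [7]. Fix a spanning tree and give its edges cost 1. More than $N/2$ edges remain, and each vertex meets at most two of them. They therefore contain a matching of size $n\ge N/6$. Give the matching edges cost $g/(4\alpha)$ and delete the other non-tree edges. For each matching edge, create an agent who must connect its endpoints.

Suppose some agent does not use her own edge, and consider the heaviest such agent. Her path forms a cycle with that edge, so it contains at least $g/2$ tree edges. She is the heaviest user of each of them, and thus pays more than $g/4$. This exceeds $\alpha$ times the cost of her own edge.

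Hence an $\alpha$-approximate equilibrium buys the whole matching, at a cost of at least $Ng/(24\alpha)$. The spanning tree shows that $\mathrm{OPT}<N$. ∎
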